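\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumerate}
\usepackage[margin=2.7cm]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\Ai}{\operatorname{Ai}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\sO}{\mathscr{O}}
\newcommand{\sL}{\mathscr{L}}
\newcommand{\sH}{\mathscr{H}}
\newcommand{\sA}{\mathscr{A}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cF}{\mathcal{F}}
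\newcommand{\cI}{\mathcal{I}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cS}{\mathcal{S}}

\title[Uniform asymptotics for the confined Stark effect]{The quantum confined Stark effect in strong fields: asymptotics to all orders, uniformly in the eigenvalue index}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the Dirichlet Stark Hamiltonian $-h^2\Delta+x$ on a bounded domain of $\R^d$ which is smooth near the set where $x$ is minimal. With no assumption on that set or on the curvature, we construct effective operators in dimension $d-1$ which give every eigenvalue at height $E$ above $\min x$ up to $\sO(E^N)$, for any $N$, uniformly in $h$ and in the index. At a planar minimum of positive curvature this becomes a Bohr--Sommerfeld rule with two quantum numbers, which describes the first $h^{-2+\varrho}$ eigenvalues modulo $\sO(h^\infty)$ for every $\varrho>0$. The remainder and the energy range are optimal for a rule determined by the Taylor series of the boundary. We also show that in a fixed energy window there is in general no smooth rule valid modulo $\sO(h^\infty)$.
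\end{abstract}
\maketitle

\section{Introduction}

\subsection{Physical motivation}
A charge carrier held by hard walls in a quantum wire or dot, and placed in a uniform electric field, is described by the Hamiltonian $-\frac{\hbar^2}{2m}\Delta+qFx$ on a bounded set $\Omega\subset\R^d$, $d\ge2$. Division by $qF>0$ gives the Dirichlet operator
\[
\sL_h=-h^2\Delta+x\quad\text{on }L^2(\Omega),\qquad h=\hbar/\sqrt{2mqF}.
\]
We write points as $(x,y)\in\R\times\R^{d-1}$, and translate $\Omega$ so that $\inf_\Omega x=0$. A strong field presses the particle against the wall, so the energy levels carry information on the local shape of the sample \cite{PCKRS}. Our standing hypothesis is the following.

\begin{assumption}\label{ass1}
The set $\Omega$ is open and bounded, and $\partial\Omega$ is a smooth hypersurface near the contact set $\Gamma=\overline\Omega\cap\{x=0\}$.
\end{assumption}

Thus $\Gamma$ may be infinite or contain a flat face, and the curvature may vanish to any order. Some results concern a special case.

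\begin{assumption}\label{ass2}
Assumption \ref{ass1} holds, $d=2$, $\Gamma=\{(0,0)\}$, and the curvature $\kappa_0$ of $\partial\Omega$ at this point is positive. We set $\omega=\sqrt{2\kappa_0}$.
\end{assumption}

Let $\lambda_1(h)\le\lambda_2(h)\le\dots$ be the eigenvalues of $\sL_h$. All lists of eigenvalues below are non-decreasing and take multiplicities into account. Let $-z_1>-z_2>\dots$ be the zeros of the Airy function. Under Assumption \ref{ass2}, Cornean, Krej\v{c}i\v{r}\'{\i}k, Pedersen, Raymond and Stockmeyer \cite{CKPRS} proved that, for fixed $n$,
\begin{equation}\label{eq.source}
\lambda_n(h)=z_1h^{2/3}+(n-\tfrac12)\,\omega h+\sO(h^{4/3}).
\end{equation}
Fahs \cite{Fahs} obtained complete expansions of the low-lying eigenvalues in any dimension, again under local convexity conditions. Read \cite{Read} found, under Assumption \ref{ass2}, the leading term of the counting function and of the Riesz means at energies $\sO(h^{2/3})$. Complex fields are treated in \cite{HKR}, and one-dimensional linear wells in \cite{GMR}.

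There are about $h^{-d}$ levels in a fixed energy window, and \eqref{eq.source} describes a bounded number of them. Our purpose is to describe the first $h^{-d+\varrho}$ levels one by one and to all orders, under Assumption \ref{ass1} alone, and to find where such a description stops.

\subsection{Main results}
By the implicit function theorem and the compactness of $\Gamma$, there are $\delta>0$ and a smooth function $f\ge0$ on $\R^{d-1}$ such that
\begin{equation}\label{eq.graph}
\Omega\cap\{x<\delta\}=\{(x,y): f(y)<x<\delta\}.
\end{equation}
We choose $f$ equal to $|y|^2$ outside a compact set. Put
\[
\sH=-h^2\Delta_y+f(y)\quad\text{on }L^2(\R^{d-1}),\qquad \zeta_k=z_kh^{2/3},\qquad I_l=(l-\tfrac12)h,
\]
and let $\mu_l(h)$ be the eigenvalues of $\sH$. Fix $\chi\in C_c^\infty((-1,1);[0,1])$ equal to $1$ on $[-\frac12,\frac12]$.

\begin{theorem}\label{thm.main}
Under Assumption \ref{ass1} there are symmetric differential operators $K_j(\zeta,h)$ on $\R^{d-1}$, $j\ge4$, polynomial in $\zeta$ and $h^2$, starting with
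\[
K_4=\tfrac13\zeta|\nabla f|^2+h^2\big(\nabla f\cdot\nabla+\tfrac12\Delta f\big)^2,
\]
which have the following property. Let $J\ge4$, let $\varepsilon>0$ be small enough, and let $\nu_n(h)$ be the eigenvalues of
\begin{equation}\label{eq.eff}
\bigoplus_{k:\ \zeta_k\le\varepsilon}\Big(\zeta_k+\sH+\chi(\sH/\varepsilon)\sum_{4\le j<J}K_j(\zeta_k,h)\,\chi(\sH/\varepsilon)\Big).
\end{equation}
Then there are $C,E_0>0$ such that, for all $h>0$ and all $n\ge1$ with $\lambda_n(h)\le E_0$,
\[
|\lambda_n(h)-\nu_n(h)|\le C\lambda_n(h)^{J/2}.
\]
\end{theorem}

Each $K_j$ is computed from $f$ by the finite procedure of Section \ref{sec3}. For $J=4$ the theorem says that $\lambda_n(h)$ is the $n$-th smallest of the numbers $z_kh^{2/3}+\mu_l(h)$, up to $\sO(\lambda_n(h)^2)$. In the setting of \cite{CKPRS} the effective operators can be diagonalized.

\begin{theorem}\label{thm.BS}
Under Assumption \ref{ass2} there is a real function $\cF\in C^\infty(\R^3)$, determined by the Taylor series of $f$ at $0$ and of the form $\cF(\zeta,I,s)=\zeta+\omega I+\sO(\zeta^2+I^2+|s|)$, with the following property. Let $\Lambda_n(h)$ be the $n$-th smallest of the numbers
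\[
\cF\big(z_kh^{2/3},\,(l-\tfrac12)h,\,h^2\big),\qquad k,l\ge1.
\]
For every $N$ there are $C,E_0>0$ such that, for all $h>0$ and all $n\geq 1$ with $\lambda_n(h)\le E_0$,
\[
|\lambda_n(h)-\Lambda_n(h)|\le C\lambda_n(h)^N.
\]
\end{theorem}

\begin{remark}\leavevmode
\begin{enumerate}[\rm i.]
\item For small $r$, the set $\Omega\cap\{x<r\}$ contains a cube of side $cr$. Hence $\lambda_n(h)\le r+Ch^2n^{2/d}r^{-2}$, and $\lambda_n(h)\le C(h^dn)^{2/(3d)}$ when $h^dn$ is small. For any $\varrho>0$, the errors in both theorems are therefore arbitrarily high powers of $h$, uniformly for $n\le h^{-d+\varrho}$.
\item By Theorem \ref{thm.BS}, the number of eigenvalues below $\mu h^{2/3}$ is $\omega^{-1}h^{-1/3}\sum_k(\mu-z_k)_++\sO(1)$ for fixed $\mu$. The remainder in \cite{Read} is $o(h^{-1/3})$.
\end{enumerate}
\end{remark}

For fixed $n$, formula \eqref{eq.source} has the following extensions.

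\begin{proposition}\label{prop.low}
Let $n\ge1$ be fixed and $h\to0$.
\begin{enumerate}[\rm i.]
\item Under Assumption \ref{ass1}, $\lambda_n(h)=z_1h^{2/3}+\mu_n(h)\big(1+\sO(h^{2/3})\big)$.
\item Under Assumption \ref{ass2}, $\lambda_n(h)$ has a complete expansion in powers of $h^{1/3}$. With $\nu=n-\frac12$,
\begin{equation}\label{eq.five}
\lambda_n(h)=z_1h^{2/3}+\omega\nu h+\tfrac13z_1\kappa_0\,\omega\nu\,h^{5/3}+(\beta_1\nu^2+\beta_0)h^2+\sO(h^{7/3}),
\end{equation}
where, $\kappa_1$ and $\kappa_2$ being the first two arc-length derivatives of the curvature at the origin,
\[
\beta_1=\frac{\kappa_2}{8\kappa_0}-\frac{5\kappa_1^2}{24\kappa_0^2}-\frac{\kappa_0^2}{8},\qquad
\beta_0=\frac{\kappa_2}{32\kappa_0}-\frac{7\kappa_1^2}{288\kappa_0^2}-\frac{9\kappa_0^2}{32}.
\]
\end{enumerate}
\end{proposition}

The existence of a complete expansion in ii is due to Fahs \cite{Fahs}. We record the coefficients because they show that the true size of the remainder in \eqref{eq.source} is $h^{5/3}$.

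One would like Theorem \ref{thm.BS} to hold modulo $\sO(h^\infty)$ in a window independent of $h$. This is false.

\begin{theorem}\label{thm.sharp}\leavevmode
\begin{enumerate}[\rm i.]
\item Let Assumption \ref{ass2} hold, let $0<E_j\le2^{-j}$, and let $0<h_j=\sO(E_j^\infty)$. There are a set $\widetilde\Omega$ satisfying Assumption \ref{ass2}, whose boundary has the same Taylor series at the origin as $\partial\Omega$, and indices $n_j$, such that for large $j$ the eigenvalues on the two sets satisfy
\[
\lambda_{n_j}(h_j)\le E_j,\qquad E_j+h_j^{1/2}<\widetilde\lambda_{n_j}(h_j)\le2E_j.
\]
\item There is an entire function $f(y)=\frac12y^2+\sO(y^4)$, convex on $\R$, such that the following holds for $\Omega=\{f(y)<x<1\}$. For all $E_0,R>0$ and every real $\cF\in C^\infty(\R^3)$,
\begin{equation}\label{eq.norule}
\max_{n:\ \lambda_n(h)\le E_0}\ \ \min_{k,l:\ \zeta_k,I_l\le R}\ \big|\lambda_n(h)-\cF(\zeta_k,I_l,h)\big|\quad\text{is not }\sO(h^\infty).
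\end{equation}
\end{enumerate}
\end{theorem}

By Theorem \ref{thm.BS} and part i, the Taylor series of the boundary determines the eigenvalues in $[0,E(h)]$ modulo $\sO(h^\infty)$ \emph{if and only if} $E(h)=\sO(h^\varrho)$ for some $\varrho>0$. Indeed, if there is no such $\varrho$, we can choose $h_j$ with $E_j:=h_j^{1/j}\le\min(2^{-j},E(h_j)/2)$. Likewise, the remainder in Theorem \ref{thm.BS} cannot be replaced for all domains by $C\varpi(\lambda_n(h))$ with a prescribed non-decreasing function $\varpi(E)=\sO(E^\infty)$: take $h_j=\varpi(2E_j)+e^{-1/E_j}$. Part ii allows $\cF$ to depend on the whole domain. For such $\cF$ we do not settle the case of windows which shrink more slowly than every power of $h$.

\begin{remark}
For a non-degenerate well without boundary, results of the type of Theorem \ref{thm.BS} are due to Sj\"ostrand \cite{Sj} and, with a remainder uniform in the energy, to Charles and V\~u Ng\d{o}c \cite{CV}. Case III in Section \ref{sec3} is the usual Birkhoff algebra found there. The reduction to the Airy operator in Case I is in the spirit of Melrose's normal form for glancing hypersurfaces \cite{Mel}.

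We never conjugate the operator, which avoids the difficulties caused by the Dirichlet condition. As in Moser's homotopy method \cite{Mos}, we join it to its normal form by a path. We then use the Feynman--Hellmann formula and virial identities to show that the eigenvalues hardly move. The combination of these two tools is classical in formal perturbation theory \cite{SD}. The proof of Theorem \ref{thm.sharp}.ii uses Gaussian beams on a stable orbit, as in \cite{Ral}, and Poincar\'e's idea that small denominators obstruct integrability.
\end{remark}

Section \ref{sec2} contains the localization estimates and the reduction to a half-space. The paths are constructed in Section \ref{sec3}, and Theorems \ref{thm.main} and \ref{thm.BS} are proved in Section \ref{sec4}. Sections \ref{sec5} and \ref{sec6} prove Proposition \ref{prop.low} and Theorem \ref{thm.sharp}.

\section{Localization near the contact set}\label{sec2}

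\subsection{Flattening the boundary}
Since $f\ge0$ has bounded second derivatives,
\begin{equation}\label{eq.glaeser}
|\nabla f|^2\le Cf.
\end{equation}
Let $b$ be the product of $\nabla f$ with a real, smooth, compactly supported cutoff equal to $1$ near $\{f\le\delta\}$. On the half-space $\R^d_+=\{(t,y):t>0\}$ set
\[
\tau=-ih\partial_t,\qquad\eta=-ih\nabla_y,\qquad\sA=\tau^2+t,\qquad G=b\cdot\eta+\eta\cdot b,
\]
and consider, for $0\le\sigma\le1$, the Dirichlet realization of
\begin{equation}\label{eq.Lsigma}
L_\sigma=\tau^2+(\eta-\sigma b\tau)^2+t+f=\sA+\sH-\sigma G\tau+\sigma^2|b|^2\tau^2.
\end{equation}
The measure-preserving change of variables $x=t+f(y)$ identifies $L_1$ with $\sL_h$ in the region $x<\delta$. The Dirichlet eigenvalues of $\sA$ on $\R_+$ are the $\zeta_k$. In particular $L_1$ and $\sL_h$ are bounded below by $\zeta_1>h^{2/3}$.

\subsection{Weighted estimates}
Let $h^{2/3}\le E\le1$ and $\ell=hE^{-1/2}$, so that $\ell\le E$. Put $\rho=1+(t+f)/E$ on $\R^d_+$ and $\rho=1+f/E$ on $\R^{d-1}$. On either space define, for integers $s\ge0$,
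\[
\|u\|_s^2=\sum_{|\gamma|\le s}\big\|\rho^{(s-|\gamma|)/2}(\ell\partial)^\gamma u\big\|^2 .
\]
By \eqref{eq.glaeser}, $|(\ell\partial)^\gamma\rho|\le C_\gamma\rho^{1/2}$ for $\gamma\ne0$. Constants never depend on $h$ or $E$.

\begin{lemma}\label{lem.ell}
Let $L$ be $-h^2\operatorname{div}(g\nabla)+t+f$ on $\R^d_+$ with Dirichlet condition, or $-h^2\operatorname{div}(g\nabla)+f$ on $\R^{d-1}$. Here the matrix $g$ is real, symmetric, uniformly positive, and bounded with all its derivatives. Then
\[
\|(L+E)^{-1}v\|_{s+2}\le C_sE^{-1}\|v\|_s.
\]
This remains true if $f$ is replaced in $L$ by a comparable function whose derivatives of order at least two are bounded. The constants depend only on the bounds in these hypotheses.
\end{lemma}

\begin{proof}
Let $(1+L/E)u=v$, so that $\|u\|\le\|v\|$, and put $\rho_R=\min(\rho,R)$. We test the equation with $\rho_R^{s+1}u$. Since $|\ell\nabla\rho_R^{(s+1)/2}|\le C\rho_R^{s/2}$, Agmon's identity gives
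\[
c\|\rho_R^{(s+2)/2}u\|^2\le\|\rho^{s/2}v\|\,\|\rho_R^{(s+2)/2}u\|+C\|\rho_R^{s/2}u\|^2.
\]
Using $C\rho_R^s\le\frac c2\rho_R^{s+2}+C'$ and letting $R\to\infty$, we get
\begin{equation}\label{eq.weight}
\|\rho^{(s+2)/2}u\|\le C\|\rho^{s/2}v\|.
\end{equation}
The function $\rho^{1/2}$ is $C/\ell$-Lipschitz. Hence $\rho$ is comparable to $\rho(\mathbf x)$ on the ball of centre $\mathbf x$ and radius $2r$, where $r=c\ell\rho(\mathbf x)^{-1/2}$. When this ball is rescaled to unit size, $\rho(\mathbf x)^{-1}(1+L/E)$ becomes uniformly elliptic, with coefficients bounded in $C^\infty$. Interior and boundary elliptic regularity give
\[
\sum_{|\gamma|\le s+2}r^{|\gamma|}\|\partial^\gamma u\|_{L^2(B_r)}\le C\rho(\mathbf x)^{-1}\sum_{|\gamma|\le s}r^{|\gamma|}\|\partial^\gamma v\|_{L^2(B_{2r})}+C\|u\|_{L^2(B_{2r})},
\]
the balls being intersected with the domain. Multiply by $\rho(\mathbf x)^{(s+2)/2}$, square, and sum over a covering of bounded overlap. Then \eqref{eq.weight} yields the result.
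\end{proof}

Thus $L$ has compact resolvent, and its domain consists of the functions with $\|u\|_2<\infty$ that satisfy the boundary condition. Let $w=1+\sH/E$. On $\R^{d-1}$ and on $\R^d_+$ respectively,
\begin{equation}\label{eq.norms}
\|\phi\|_s\simeq\|w^{s/2}\phi\|,\qquad
\|u\|_s^2\simeq\sum_{p+q+r\le s}\big\|(t/E)^{p/2}(\ell\partial_t)^qw^{r/2}u\big\|^2.
\end{equation}
The first equivalence is an equality for $s=0,1$, and follows in general by induction from Lemma \ref{lem.ell}. It implies the second one.

\subsection{Spectral reduction to the half-space}

\begin{proposition}\label{prop.loc}
Let $\lambda_n'(h)$ be the eigenvalues of $L_1$, and let $N\geq1$. If $E=\min(\lambda_n(h),\lambda'_n(h))$ is small enough, then $|\lambda_n(h)-\lambda_n'(h)|\le C_NE^N$, uniformly in $n$ and $h$.
\end{proposition}

\begin{proof}
The proof of \eqref{eq.weight} uses no regularity of the boundary, so it also applies to $\sL_h$, with $\rho=1+x/E$. Let $L$ be the one of the two operators whose $n$-th eigenvalue is $E$, let $\mathscr Q$ be its form, and let $u$ be a unit vector in the span of its first $n$ eigenfunctions. Iterating \eqref{eq.weight}, we get $\|\rho^Nu\|\le C\|(1+L/E)^Nu\|\le C'$. Hence $\|u\|_{L^2(x\ge\delta/2)}\le CE^N$.

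Take a smooth partition $\chi_1(x)^2+\chi_2(x)^2=1$, with $\chi_1=1$ for $x\le\delta/2$ and $\chi_1=0$ for $x\ge3\delta/4$. The IMS formula and $\mathscr Q\ge0$ give
\[
\mathscr Q(\chi_1u)\le E+CE^{2N},\qquad\|\chi_1u\|^2\ge1-CE^{2N}.
\]
The two forms agree on $\chi_1u$, so the min-max principle for the other operator concludes the proof.
\end{proof}

\section{Normal forms along a path}\label{sec3}
This section is algebraic: $h$, $\lambda$, $\zeta$ and $\sigma$ are real indeterminates.

\subsection{Weights}
For $j\ge0$, let $\cI_j$ be the space of smooth complex functions $c(y)$ which equal a polynomial of degree at most $j$ outside a compact set and satisfy
\[
|\partial^\gamma c|\le Cf^{(j-|\gamma|)/2}\qquad\text{for }|\gamma|<j.
\]
Then $\cI_i\cI_j\subset\cI_{i+j}$ and $\partial\cI_j\subset\cI_{(j-1)_+}$. By \eqref{eq.glaeser}, $f\in\cI_2$ and the components of $b$ lie in $\cI_1$.

A \emph{monomial} is an operator $c(y)\,t^p\tau^q\eta^\gamma$ with $c\in\cI_i$, multiplied by powers of the indeterminates. Its \emph{weight} is the sum of the weights of its factors:
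\[
c\in\cI_i:\ i,\qquad\sigma:\ 0,\qquad\tau,\eta:\ 1,\qquad t,\lambda,\zeta:\ 2,\qquad h:\ 3.
\]
Let $\cB_j$ be the set of finite sums of monomials of weight at least $j$, and let $\cA_j\subset\cB_j$ consist of those without $t$ and $\tau$. The relations $[\tau,t]=-ih$ and $[\eta,c]=-ih\nabla c$ show that $\cA_j$ is stable under adjoints and that
\begin{equation}\label{eq.rules}
\cB_i\cB_j\subset\cB_{i+j},\qquad[\cB_i,\cB_j]\subset h\cB_{i+j-3},\qquad[\cA_i,\cB_j]\subset h\cB_{i+j-2}.
\end{equation}
The substitution $h\mapsto-h$, made also inside $\tau$ and $\eta$, is an automorphism which preserves these classes. We call its fixed elements \emph{even}.

\subsection{Three reductions}
In each of the following cases we specify an unperturbed operator $P^0$, a class $\cC_j$ of perturbations, a class $\cN_j$ of normal terms and a class $\cS_j$ of generators.

\smallskip\noindent\emph{Case I (elimination of $t$ and $\tau$).} Here $P^0=\sA+\sH-\lambda$. The class $\cC_j$ consists of the elements of $\cB_j$ without $\zeta$, and $\cN_j=\cC_j\cap\cA_j$. The class $\cS_j$ is spanned by the monomials of $\cC_{j+1}$ with $q=0$ or $p\ge1$. These generators preserve the condition $u|_{t=0}=0$.

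\smallskip\noindent\emph{Case II (elimination of $\lambda$).} Here $P^0=\zeta+\sH-\lambda$, $\cC_j=\cA_j$ and $\cS_j=\{0\}$. The class $\cN_j$ consists of the elements of $\cA_j$ without $\lambda$.

\smallskip\noindent\emph{Case III (Birkhoff reduction, under Assumption \ref{ass2}).} Let $f_0=\frac{\kappa_0}2y^2$ and $\sH^0=\eta^2+f_0$. The functions $f$ and $f_0$ are comparable, so they define the same classes, and $f-f_0\in\cI_3$. Here $P^0=\zeta+\sH^0-\lambda$. The class $\cC_j=\cS_j$ consists of the elements of $\cA_j$ without $\lambda$. The class $\cN_j$ is spanned over $\mathbb C[\sigma]$ by the $\zeta^p(\sH^0)^qh^r$ with $2p+2q+3r\ge j$.

\smallskip
In all three cases, \eqref{eq.rules} gives
\begin{equation}\label{eq.CS}
h^{-1}[\cC_i,\cS_j]\subset\cC_{i+j-2}.
\end{equation}

\begin{lemma}\label{lem.red}
Let $j\ge3$ and $R\in\cC_j$. There are $Q\in\cN_j$, $S\in\cS_j$ and $B\in\cC_{j-2}$ such that
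\[
R-Q-\tfrac ih[P,S]-BP\in\cC_{j+1}\qquad\text{for every }P\in P^0+\cC_3.
\]
\end{lemma}

\begin{proof}
By \eqref{eq.CS} it suffices to treat $P=P^0$. We write $R\sim R'$ if $R-R'\in\frac ih[P^0,\cS_j]+\cC_{j-2}P^0+\cC_{j+1}$.

\emph{Case I.} Put $Z=\lambda-\sH$, so that $P^0=\tau^2+t-Z$. By \eqref{eq.rules}, $h^{-1}[\sH,\cS_j]\subset\cC_{j+1}$. Moreover,
\begin{align*}
\tfrac ih[\sA,t^{p+1}]&=(p+1)\big(2t^p\tau-iph\,t^{p-1}\big),\\
\tfrac ih[\sA,t^p\tau]&=2p\,t^{p-1}\tau^2-ip(p-1)h\,t^{p-2}\tau-t^p.
\end{align*}
Let $a$ be a monomial without $t$, $\tau$ and $\zeta$. Whenever the left-hand side has weight at least $j$, we obtain
\begin{equation}\label{eq.virial}
\begin{aligned}
a\,t^p\tau^q&\sim a\,t^p\tau^{q-2}(Z-t)&&(q\ge2),\\
2a\,t^p\tau&\sim iph\,a\,t^{p-1}&&(p\ge0),\\
(2p+1)\,a\,t^p&\sim2p\,aZ\,t^{p-1}-ip(p-1)h\,a\,t^{p-2}\tau&&(p\ge1).
\end{aligned}
\end{equation}
Each right-hand side lies in $\cC_j$ and has lower total degree in $(t,\tau)$ than the left-hand side. After finitely many steps we reach $\cN_j$.

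\emph{Case II.} The rule $a\lambda\sim a(\zeta+\sH)$ lowers the degree in $\lambda$.

\emph{Case III.} If $c\in\cI_i$, then $c-c^{(i)}(0)y^i/i!\in\cI_{i+1}$. Put $\mathfrak a=\frac\omega2y+i\eta$. Modulo $\cC_{j+1}$, $R$ is then a combination of the terms $\zeta^ph^r(\mathfrak a^*)^q\mathfrak a^{q'}$ of weight $j$. Such a term is an eigenvector of $\frac ih[P^0,\cdot\,]$ with eigenvalue $i\omega(q-q')$, so it is $\sim0$ if $q\ne q'$. If $q=q'$, it equals $\zeta^ph^r(\sH^0)^q$ modulo $\cC_{j+1}$.
\end{proof}

\begin{proposition}\label{prop.path}
In any of the three cases, let $W_j\in\cC_j$, $j\ge3$, be even. There are even symmetric elements $Q_j\in\cN_j$, vanishing at $\sigma=1$, such that for every $J\ge3$ the operator
\[
P_\sigma=P^0+\sum_{3\le j<J}(W_j+Q_j)
\]
satisfies
\begin{equation}\label{eq.moser}
\partial_\sigma P_\sigma=\tfrac ih[P_\sigma,S]+BP_\sigma+iX+R
\end{equation}
for some $S\in\cS_3$, $B\in\cC_1$, $R\in\cC_J$ and some symmetric $X\in\cA_0$.
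\end{proposition}

\begin{proof}
For $J=3$ take $S=B=X=R=0$. Suppose that \eqref{eq.moser} holds for some $J$, and apply Lemma \ref{lem.red} to $R+\partial_\sigma W_J$. With new $S\in\cS_3$ and $B\in\cC_1$ we get
\[
\partial_\sigma(P_\sigma+W_J)=Q+\tfrac ih[P_\sigma,S]+BP_\sigma+iX\mod\cC_{J+1},\qquad Q\in\cN_J.
\]
Averaging this identity with its image under $h\mapsto-h$, we may assume that $Q$ is even. Moving the antisymmetric part of $Q$ into $iX$, we may assume that $Q$ is symmetric. Put $Q_J=\int_\sigma^1Q\dd\sigma'$ and $P'_\sigma=P_\sigma+W_J+Q_J$. Then $Q$ cancels in $\partial_\sigma P'_\sigma$. By \eqref{eq.CS}, replacing $P_\sigma$ by $P_\sigma'$ on the right-hand side changes it by an element of $\cC_{J+1}$.
\end{proof}

\subsection{The three paths}\label{sec.paths}
We apply Proposition \ref{prop.path} three times in succession:
\begin{align*}
\text{I:}&\quad W_3=-\sigma G\tau+\sigma^2|b|^2\tau^2,\qquad W_j=0\quad(j\ge4);\\
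\text{II:}&\quad W_j=\sigma\,Q^{\rm I}_j|_{\sigma=0}\quad(j\ge3),\qquad\text{and we define }K_j=Q_j^{\rm II}|_{\sigma=0};\\
\text{III:}&\quad W_3=\sigma(f-f_0),\qquad W_j=\sigma K_j\quad(j\ge4).
\end{align*}
We fix the first choices so that $K_3=0$ and $K_4$ is as stated. In the first step of path I, take $S=-\frac12(t-\frac23Z)G$, $B=X=0$ and $Q_3^{\rm I}=0$. Then \eqref{eq.moser} holds for $J=4$, with
\[
R=2\sigma|b|^2\tau^2+\tfrac12\big(t-\tfrac23Z\big)\tfrac ih[\sH,G]-\tfrac\sigma2G^2\mod\cC_5.
\]
The rules \eqref{eq.virial} replace $t$ by $\frac23Z$ and $\tau^2$ by $\frac13Z$. Integration in $\sigma$ gives $Q_4^{\rm I}|_{\sigma=0}=\frac13|b|^2Z-\frac14G^2$ modulo $\cA_5$. In path II we take $Q^{\rm II}_3=0$, and at the next step $Z$ is replaced by $\zeta$. Finally, the components of $b-\nabla f$ lie in $\cI_j$ for all $j\ge1$. We can therefore take
\[
K_4=\tfrac13\zeta|\nabla f|^2-\tfrac14(\nabla f\cdot\eta+\eta\cdot\nabla f)^2,
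\]
which is the operator in Theorem \ref{thm.main}.

\section{Proof of the main theorems}\label{sec4}

\subsection{Truncated operators}
We now give the indeterminates values such that
\begin{equation}\label{eq.param}
0\le\sigma\le1,\qquad0\le h^{2/3},\lambda,\zeta\le E\le\varepsilon\le1.
\end{equation}
For $c\in\cI_i$ we have $|(\ell\partial)^\gamma c|\le C_\gamma(E\rho)^{i/2}$ for all $\gamma$. Also $t\le E\rho$, $h\le E^{3/2}$ and $(\tau,\eta)=-iE^{1/2}\ell\nabla$. Hence
\begin{equation}\label{eq.mono}
\|Bu\|_s\le CE^{j/2}\|u\|_{s+j}\qquad\text{for each monomial $B$ of weight $j$.}
\end{equation}
For $V\in\cA_3$ set
\[
\Pi=\chi(\sH/\varepsilon),\qquad V^\flat=\Pi V\Pi,\qquad V^\sharp=V-V^\flat.
\]
On $L^2(\R^{d-1})$, the range of $\Pi$ is a finite-dimensional space of Schwartz functions. For fixed parameters, $V^\flat$ is therefore bounded in each norm $\|\cdot\|_s$.

\begin{lemma}\label{lem.trunc}
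Let $V\in\cA_3$, $S\in\cB_0$, $s\ge0$ and $J\ge2$. There are $C$ and $s'$ independent of $\varepsilon$, and a constant $C_\varepsilon$, such that under \eqref{eq.param}
\begin{gather}
\|V^\flat u\|_s\le C\varepsilon^{1/2}E\,\|u\|_{s+2},\label{eq.flat}\\
\|V^\sharp u\|_s+h^{-1}\|[V^\sharp,S]u\|_s\le C_\varepsilon E^J\|u\|_{s'}.\label{eq.sharp}
\end{gather}
This holds on $\R^d_+$, and on $\R^{d-1}$ if $S\in\cA_0$.
\end{lemma}

\begin{proof}
By \eqref{eq.norms}, a function $\varphi(\sH)$ has norm at most $C_s\sup|\varphi|$ for $\|\cdot\|_s$, and it suffices to prove \eqref{eq.flat} on $\R^{d-1}$. There $\|\Pi\phi\|_{s+j}\le C(\varepsilon/E)^{(j-2)/2}\|\phi\|_{s+2}$ for $j\geq2$. By \eqref{eq.mono}, a monomial of weight $j\ge3$ thus contributes at most $CE\varepsilon^{(j-2)/2}\|\phi\|_{s+2}$.

For \eqref{eq.sharp}, put $\psi(r)=r^{-J}(1-\chi(r/\varepsilon))$. Then
\[
V^\sharp=\psi(\sH)\,(\sH^JV)+\Pi\,(V\sH^J)\,\psi(\sH).
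\]
The operators $\sH^JV$ and $V\sH^J$ lie in $\cB_{2J}$, and so do their commutators with $S/h$. By \eqref{eq.mono} they all give a factor $E^J$. It remains to bound the commutators of $\Pi$ and $\psi(\sH)$ with $S/h$. Both operators have the form $\int\widehat\varphi(r)e^{ir\sH}\dd r$ with $(1+|r|)\widehat\varphi\in L^1$, and
\[
h^{-1}[e^{ir\sH},S]=i\int_0^re^{ir'\sH}\,h^{-1}[\sH,S]\,e^{i(r-r')\sH}\dd r'.
\]
Since $h^{-1}[\sH,S]\in\cB_0$, these commutators are bounded by $C_\varepsilon$, with a loss of regularity which depends only on $S$. The Leibniz rule gives \eqref{eq.sharp}.
\end{proof}

In Case III the lemma also holds with $\sH^0$ in place of $\sH$, because the two families of norms are equivalent. We denote that truncation by $V^{\flat_0}$.

\subsection{Motion of the eigenvalues}
Fix $J\ge4$, and let $P_\sigma$ be one of the paths of Section \ref{sec.paths}. We associate with it a self-adjoint family $T_\sigma$:
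\begin{align*}
T^{\rm I}_\sigma&=L_\sigma+V_\sigma^\flat,&V_\sigma&=P_\sigma-P^0-W_3,\\
T^{\rm II}_\sigma&=\bigoplus\big(\zeta+\sH+V^\flat_\sigma\big),&V_\sigma&=P_\sigma-P^0,\\
T^{\rm III}_\sigma&=\bigoplus\big(\zeta+\sigma(\sH+V_\sigma^\flat)+(1-\sigma)(\sH^0+V_\sigma^{\flat_0})\big),&V_\sigma&=P_\sigma-P^0-W_3.
\end{align*}
The sums run over the values $\zeta=\zeta_k\le\varepsilon$. In each case $V_\sigma\in\cA_3$ is symmetric. Each summand has the form
\[
\zeta+L+\mathcal V,
\]
where $L$ is covered by Lemma \ref{lem.ell} and $\mathcal V$ satisfies \eqref{eq.flat}. In Case I there is a single summand, and we put $\zeta=0$. On a summand we also have
\begin{equation}\label{eq.PT}
P_\sigma=T_\sigma-\lambda+\mathcal R_\sigma,
\end{equation}
where $\mathcal R_\sigma$ and $\partial_\sigma\mathcal R_\sigma$ satisfy the bound \eqref{eq.sharp} for $V^\sharp$.

Let $h^{2/3}\le\lambda\le\varepsilon/3$. Apply \eqref{eq.flat} and Lemma \ref{lem.ell} with $E=\max(\zeta,\lambda)$. For small $\varepsilon$ they give $\|\mathcal Vu\|\le\frac14\|(L+E)u\|$, and hence $\mathcal V\ge-\frac14(L+E)$. Consequently,
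\begin{equation}\label{eq.high}
\text{a summand with $\zeta>3\lambda$ has no spectrum in $(-\infty,2\lambda]$.}
\end{equation}
If $\mathcal V$ does not depend on $\zeta$, we can take $E=\lambda$, and \eqref{eq.high} holds for $\zeta>\varepsilon$ as well.

\begin{proposition}\label{prop.motion}
Let $\varepsilon$ be small enough, and let $e_n(\sigma)$ be the $n$-th eigenvalue of one of the three families. For every $C_1$ there are $C_2,E_0>0$, independent of $n$ and $h$, such that for $h^{2/3}\le\lambda\le E_0$,
\[
|e_n(1)-\lambda|\le C_1\lambda^{J/2}\quad\Longrightarrow\quad|e_n(0)-\lambda|\le C_2\lambda^{J/2}.
\]
\end{proposition}

\begin{proof}
Put $E=3\lambda$. Let $u$ be a normalized eigenfunction of a summand of $T_\sigma$, with eigenvalue $e\in[0,2\lambda]$. By \eqref{eq.high}, condition \eqref{eq.param} holds. From
\[
u=(L+E)^{-1}(e+E-\zeta-\mathcal V)u
\]
and Lemma \ref{lem.ell}, all the norms $\|u\|_s$ are finite. By \eqref{eq.flat}, they satisfy
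\[
\|u\|_{s+2}\le C_s\|u\|_s+C_s\varepsilon^{1/2}\|u\|_{s+2}.
\]
Only finitely many values of $s$, independent of $\varepsilon$, are needed below. For small $\varepsilon$ we thus have $\|u\|_s\le C$ for all of them.

We take the real part of the expectation of \eqref{eq.moser} in the state $u$. The term $iX$ contributes nothing, because $X$ is symmetric and acts only in $y$. The function $Su$ lies in the domain of $T_\sigma$; in Case I this is where the definition of $\cS_j$ is used. Hence $\langle[T_\sigma,S]u,u\rangle=0$. By \eqref{eq.PT}, \eqref{eq.sharp} and \eqref{eq.mono},
\begin{gather*}
h^{-1}\langle[P_\sigma,S]u,u\rangle=h^{-1}\langle[\mathcal R_\sigma,S]u,u\rangle=\sO(E^J),\\
\langle BP_\sigma u,u\rangle=(e-\lambda)\langle Bu,u\rangle+\sO(E^J),\qquad\langle Ru,u\rangle=\sO(E^{J/2}).
\end{gather*}
Since $\langle Bu,u\rangle=\sO(1)$ and $\|(\partial_\sigma\mathcal R_\sigma)u\|=\sO(E^J)$, we obtain
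\begin{equation}\label{eq.FH}
|\langle(\partial_\sigma T_\sigma)u,u\rangle|\le C\big(|e-\lambda|+\lambda^{J/2}\big).
\end{equation}
Summing over components extends this to every normalized eigenvector of $T_\sigma$ with eigenvalue $e$.

The family $T_\sigma$ is polynomial in $\sigma$, with constant domain and compact resolvent. By the Kato--Rellich theorem \cite[Theorem VII.3.9]{Kato}, its eigenvalues and eigenvectors can be arranged in analytic branches. So $e_n$ is continuous and piecewise analytic, and its derivative equals $\langle(\partial_\sigma T_\sigma)u,u\rangle$ for an associated normalized eigenvector. By \eqref{eq.FH},
\[
|e_n'(\sigma)|\le C\big(|e_n(\sigma)-\lambda|+\lambda^{J/2}\big)\qquad\text{as long as }|e_n(\sigma)-\lambda|\le\lambda.
\]
Starting from $\sigma=1$, Gronwall's lemma gives $|e_n(\sigma)-\lambda|\le e^C(C_1+1)\lambda^{J/2}$ while this condition holds. For small $E_0$ the bound is less than $\lambda$, so it persists down to $\sigma=0$.
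\end{proof}

\subsection{Proof of Theorem \ref{thm.main}}
Given $h$ and $n$, freeze the parameter $\lambda$ at the value $\lambda_n(h)$, which exceeds $h^{2/3}$. Since $T^{\rm I}_1=L_1$, Propositions \ref{prop.loc} and \ref{prop.motion} show that the $n$-th eigenvalue of $T_0^{\rm I}$ is $\lambda+\sO(\lambda^{J/2})$.

Expand in the eigenfunctions of $\sA$. Then $T^{\rm I}_0$ becomes the direct sum of $T_1^{\rm II}$ and of summands with $\zeta_k>\varepsilon$. By \eqref{eq.high}, the latter do not affect the $n$-th eigenvalue. A second application of Proposition \ref{prop.motion} shows that the $n$-th eigenvalue of $T_0^{\rm II}$ is $\lambda+\sO(\lambda^{J/2})$. This operator is \eqref{eq.eff}. \qed

\subsection{Proof of Theorem \ref{thm.BS}}
We have $Q_j^{\rm III}|_{\sigma=0}=p_j(\zeta,\sH^0/\omega,h^2)$, where $p_j(\zeta,I,s)$ is a real polynomial whose monomials $\zeta^pI^qs^r$ satisfy $2p+2q+6r\ge j$. By Borel's lemma, choose a real $\mathcal G\in C_c^\infty(\R^3)$ with Taylor series $\sum_{j\ge3}p_j$, and put $\cF=\zeta+\omega I+\mathcal G$. After multiplying $\mathcal G$ by a cutoff of small support, we have $|\mathcal G(\zeta,I,h^2)|\le\frac12(\zeta+\omega I)$ for $\zeta\ge h^{2/3}$ and $I\ge0$.

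Take $J=2N\ge4$ and $\lambda=\lambda_n(h)$. Since $T_1^{\rm III}=T_0^{\rm II}$, Theorem \ref{thm.main} and Proposition \ref{prop.motion} show that the $n$-th eigenvalue of $T_0^{\rm III}$ is $\lambda+\sO(\lambda^N)$. The eigenvalues of $T_0^{\rm III}$ are
\begin{equation}\label{eq.list}
\zeta_k+\omega I_l+\chi(\omega I_l/\varepsilon)^2\sum_{3\le j<J}p_j(\zeta_k,I_l,h^2),\qquad\zeta_k\le\varepsilon,\quad l\ge1.
\end{equation}
For small $\varepsilon$ they are at least $\frac12(\zeta_k+\omega I_l)$. So if either \eqref{eq.list} or $\cF(\zeta_k,I_l,h^2)$ is at most $2\lambda$, then $\zeta_k+\omega I_l\le4\lambda$. In that case the cutoff equals $1$ when $\lambda$ is small, and Taylor's formula shows that the two numbers differ by $\sO(\lambda^N)$. Hence $\Lambda_n(h)=\lambda+\sO(\lambda^N)$.

Finally, if $\widetilde f$ has the same Taylor series as $f$, then $f-\widetilde f$ and $b-\widetilde b$ lie in $\cI_j$ for every $j\ge2$. The identities \eqref{eq.moser} then hold for $\widetilde f$ with the same $Q_j$, so the same $\cF$ serves for both domains. \qed

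\section{The low-lying eigenvalues}\label{sec5}
We prove Proposition \ref{prop.low}. By Proposition \ref{prop.loc} we may work with $L_1$, whose form we denote by $\mathscr Q$. Let $a$ be the real normalized ground state of $\sA$. By the virial theorem,
\[
\langle ta,a\rangle=\tfrac23\zeta_1,\qquad\|\tau a\|^2=\tfrac13\zeta_1,\qquad\langle\tau a,a\rangle=0.
\]

\subsection{Arbitrary contact}
We have $ch^2\le\mu_n(h)\le Ch$ for $h\le1$. The lower bound follows from $\sH\ge h^2(-\Delta+f)$, and the upper bound from $f\le C|y-y_0|^2$, where $f(y_0)=0$. In particular, errors $\sO(h^\infty)$ are negligible.

The identity $\mathscr Q(a\phi)=\langle(\zeta_1+\sH+\frac13\zeta_1|b|^2)\phi,\phi\rangle$ and \eqref{eq.glaeser} give $\lambda_n'\le\zeta_1+(1+C\zeta_1)\mu_n$.

For the lower bound, write $u=a\phi+u^\perp$ with $u^\perp(\cdot,y)\perp a$. For fixed $y$, with scalar products and norms in $L^2(\R_+)$,
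\[
\eta\phi=\langle(\eta-b\tau)u,a\rangle+b\langle u^\perp,\tau a\rangle,\qquad\text{so}\qquad
\frac{|\eta\phi|^2}{1+|b|^2}\le\|(\eta-b\tau)u\|^2+\frac{\zeta_1}3\|u^\perp\|^2.
\]
Since $z_2-\frac43z_1>\frac12$, it follows that
\[
\mathscr Q(u)-\zeta_1\|u\|^2\ge\int\Big(\frac{|\eta\phi|^2}{1+|b|^2}+f|\phi|^2\Big)\dd y+\tfrac12h^{2/3}\|u^\perp\|^2.
\]
Let $\mu_j'\le\mu_j$ be the eigenvalues of the form given by the integral. For small $h$ we obtain $\lambda_n'\ge\zeta_1+\mu_n'$. Let $\phi$ be a normalized eigenfunction for $\mu'_j$, $j\le n$, and test its equation with $f\phi$. By \eqref{eq.glaeser},
\[
c\int f|\eta\phi|^2\dd y\le\mu_j'\|f^{1/2}\phi\|^2+Ch\|f^{1/2}\phi\|\,\|\eta\phi\|\le Ch\mu_n'.
\]
Thus $\int|b|^2|\eta\phi|^2\dd y\le C_nh\mu_n'\|\phi\|^2$ on the span of these $n$ eigenfunctions. The min-max principle gives $\mu_n\le(1+C_nh)\mu'_n$, which proves i.

\subsection{Positive curvature}
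For small $h$, $\Lambda_n(h)=\cF(z_1h^{2/3},\nu h,h^2)$. This gives the expansion in powers of $h^{1/3}$, as well as \eqref{eq.source}. Since the low-lying eigenvalues are separated by gaps of order $h$, a quasimode with error $o(h^2)$ suffices to identify the coefficients in \eqref{eq.five}.

Put $\sH'=\sH+\frac13\zeta_1b^2-\frac14G^2$, $y=h^{1/2}Y$ and $D=-i\partial_Y$. On Schwartz functions of $Y$,
\begin{multline*}
h^{-1}\sH'=D^2+\frac{\kappa_0}2Y^2+h^{1/2}\frac{f'''(0)}6Y^3+h^{2/3}\frac{z_1\kappa_0^2}3Y^2\\
+h\Big(\frac{f^{(4)}(0)}{24}Y^4-\frac{\kappa_0^2}4(YD+DY)^2\Big)+\sO(h^{7/6}),
\end{multline*}
where $f'''(0)^2=\kappa_1^2$ and $f^{(4)}(0)=\kappa_2+3\kappa_0^3$. In the $n$-th state of the oscillator,
\[
\langle Y^2\rangle=\frac{2\nu}\omega,\qquad\langle Y^4\rangle=\frac{6\nu^2+3/2}{\omega^2},\qquad\langle(YD+DY)^2\rangle=2\nu^2+\frac32,
\]
and the second-order shift caused by $Y^3$ is $-(30\nu^2+\frac72)/\omega^4$. Rayleigh--Schr\"odinger theory therefore provides a normalized finite combination $\phi$ of Hermite functions with $(\sH'-\mu)\phi=\sO(h^{13/6})$, where $\zeta_1+\mu$ is the right-hand side of \eqref{eq.five} without its remainder.

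Set $u=a\phi+\frac i{2h}(t-\frac23\zeta_1)a\,G\phi$. On such functions $t$, $\tau$, $G$, $b^2$ and $\sH$ have the sizes $h^{2/3}$, $h^{1/3}$, $h$, $h$ and $h$. From $(\sA-\zeta_1)(ta)=-2ih\tau a$ and $\langle\tau(ta),a\rangle=-ih/2$ we find
\[
(L_1-\zeta_1-\mu)u=a\,(\sH'-\mu)\phi+r+\sO(h^{7/3}),\qquad r=\sO(h^{5/3}),\quad r(\cdot,y)\perp a.
\]
Subtract $(\sA-\zeta_1)^{-1}r=\sO(h)$ from $u$. Up to $\sO(h^{7/3})$, this replaces $r$ by $-(\sH-\mu)(\sA-\zeta_1)^{-1}r$, which is $\sO(h^2)$ and again orthogonal to $a$. One more such step leaves a total error $\sO(h^{13/6})$. The spectral theorem proves ii. \qed

\section{Optimality}\label{sec6}

\subsection{Flat perturbations: proof of Theorem \ref{thm.sharp}.i}
Uniformly for $E\le\delta/2$,
\begin{equation}\label{eq.weyl}
4\pi h^2\,\#\{n:\lambda_n(h)\le E\}=W(E)+\sO(h^{1/2}),\qquad W(E)=\frac12\int(E-f)_+^2\dd y.
\end{equation}
This follows from Dirichlet--Neumann bracketing with squares of side $h^{1/2}$. Each of the $\sO(h^{-1})$ interior squares gives a counting error $\sO(h^{-1/2})$, and each of the $\sO(h^{-1/2})$ relevant boundary squares gives $\sO(h^{-1})$.

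Take $0\le\varphi\in C_c^\infty(0,1)$ with $\varphi=1$ on $[\frac14,\frac12]$, and put $\psi=\sum_{j\ge j_1}h_j^{1/4}\varphi(\cdot/E_j)$ with $j_1$ large. This function is smooth and flat at $0$. Define $\widetilde\Omega$ by replacing $f$ with $\widetilde f=f+\psi(f)$ in \eqref{eq.graph}. The set $\{E_j/4\le f\le E_j/2\}$ has measure at least $cE_j^{1/2}$, so
\[
W(E_j)-\widetilde W(E_j)\ge cE_j^{3/2}h_j^{1/4}\gg h_j^{1/2}.
\]
Moreover $\widetilde W$ is Lipschitz, and $W(E)\sim\widetilde W(E)\sim cE^{5/2}$ as $E\to0$. By \eqref{eq.weyl}, the indices $n_j=\#\{n:\lambda_n(h_j)\le E_j\}$ have the stated properties. \qed

\subsection{Resonances: proof of Theorem \ref{thm.sharp}.ii}
We take
\[
f(y)=\frac{y^2}2+\sum_{M\in\{4,8,16,\dots\}}a_My^M,\qquad0\le a_M\le\frac1{M!},
\]
with coefficients to be chosen. For $0<E<\frac12$ put
\[
\theta(E)=2\arcsin\sqrt{2E},\qquad\gamma(E)=(2-4E)^{-1/2}.
\]
Let $E_M=\frac12\sin^2(\pi/M)\le\frac14$, so that $\theta(E_M)=2\pi/M$. The angle $\theta$ is the rotation angle of the classical orbit bouncing along the $x$-axis. We shall construct quasi-eigenvalues attached to this orbit. Near the resonant energy $E_M$ they vary too fast with $h$ to obey a smooth rule.

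\smallskip\noindent\emph{Step 1: exact solutions.}
Write $y=h^{1/2}Y$ and $D=-i\partial_Y$. Let $\phi_l$, $l\ge0$, be the normalized eigenfunctions of $\gamma^{-1}D^2+\gamma Y^2$. They are polynomials times $e^{-\gamma Y^2/2}$, and extend holomorphically in $E$ near $E_M$. Let $E$ be close to $E_M$ with $|\Im E|\le h$, and let $g$ be a combination of a fixed number of the $\phi_l$ with bounded coefficients. The function
\[
u_g(x,y)=\frac1{2\pi}\int e^{iY\xi}\Ai\big(h^{-2/3}(x+h\xi^2-E)\big)\,\widehat g(\xi)\dd\xi
\]
solves $(-h^2\Delta+x-E)u_g=0$.

We use the classical expansions of $\Ai$ in complex sectors \cite[Chapter 11]{Olver}. They give $|\Ai^{(j)}(z)|\le C_jh^{-j/3}$ for $\Re z\ge-h^{-2/3}$ and $|\Im z|\le h^{1/3}$. So each $(h\partial_x)^ju_g$ is bounded in the Schwartz space of the variable $Y$, uniformly for $0\le x\le1$. For $x\ge\frac12$ it is $\sO(h^\infty)$, by the decay of $\Ai$.

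On the boundary, put $q=h^{-1}f(h^{1/2}Y)+\xi^2$ and $\Phi=\frac2{3h}E^{3/2}-\frac\pi4$. The regions $|Y|\ge h^{-1/12}$ and $|\xi|\ge h^{-1/12}$ contribute $\sO(h^\infty)$. Elsewhere,
\[
\Ai\big(h^{-2/3}(hq-E)\big)\sim\frac{h^{1/6}}{2\sqrt\pi E^{1/4}}\sum_\pm e^{\pm i\Phi}e^{\mp i\sqrt E\,q}\Big(1+\sum_{j\ge1}h^jp_j^\pm(q,E)\Big),
\]
where $p_j^\pm$ is a polynomial of degree at most $2j$ in $q$, holomorphic in $E$. Expanding $f$ in its Taylor series, we obtain
\begin{gather}
u_g(f(y),y)\sim\frac{h^{1/6}}{2\sqrt\pi E^{1/4}}\sum_\pm e^{\pm i\Phi}\,\mathsf T_\pm g,\label{eq.trace}\\
\mathsf T_\pm=e^{\mp i\sqrt EY^2/2}\Big(1+\sum_{j\ge1}h^{j/2}m_j^\pm\Big)e^{\mp i\sqrt ED^2}.\notag
\end{gather}
Each $m_j^\pm$ is a differential operator with polynomial coefficients, holomorphic in $E$, and polynomial in the $a_i$ with $i\le j+2$. Keeping the terms with $j<N$ leaves remainders $\sO(h^{N/2}(1+|Y|+|\xi|)^{3N})$ under the integral. The error in \eqref{eq.trace} is then uniformly $\sO(h^{N/4})$.

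\smallskip\noindent\emph{Step 2: a pole at each resonance.}
Consider the formal series $U=\mathsf T_+^{-1}\mathsf T_-=\sum_jh^{j/2}U_j$. By Mehler's formula,
\[
U_0=e^{i\sqrt ED^2}e^{i\sqrt EY^2}e^{i\sqrt ED^2}=\exp\Big(\frac{i\theta}2\big(\gamma^{-1}D^2+\gamma Y^2\big)\Big),\qquad U_0\phi_l=e^{i(l+\frac12)\theta}\phi_l.
\]
Each $U_j$ is the product of $U_0$ and a differential operator with polynomial coefficients, so it preserves the algebraic span of the $\phi_l$. These identities extend from real to complex $E$ by analyticity.

We solve $Ug=\Theta g$ by the Rayleigh--Schr\"odinger recursion, with
\[
g=\phi_0+\sum_{j\ge1}h^{j/2}g_j,\qquad\Theta=\sum_{j\ge0}h^{j/2}\Theta_j=e^{i\alpha},\qquad\alpha=\frac\theta2+\sum_{j\ge1}h^{j/2}\alpha_j.
\]
At each step the coefficient of $\phi_l$, $l\ge1$, is divided once by $e^{il\theta}-1$, which has at most a simple zero at $E_M$. So $g_j$, $\Theta_j$ and $\alpha_j$ are meromorphic near $E_M$, with poles of order at most $j$.

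The coefficient $\Theta_{2M-4}$ depends only on $a_4,a_8,\dots,a_M$, and $a_M$ enters $U$ only through $\beta=a_Mh^{(M-2)/2}$. Hence $\Theta_{2M-4}$ is a polynomial of degree at most two in $a_M$. Its quadratic coefficient is the coefficient of $\beta^2$ in the eigenvalue of
\[
e^{i\sqrt ED^2}e^{i\sqrt E(Y^2+2\beta Y^M)}e^{i\sqrt ED^2}=e^{i\beta V}U_0,\qquad V=2\sqrt E\,\big(Y+2\sqrt E\,D\big)^M.
\]
For real $E$ this coefficient is
\[
-e^{i\theta/2}\Big(\frac12\|V\phi_0\|^2+\sum_{l=1}^M|\langle V\phi_0,\phi_l\rangle|^2\frac{e^{il\theta}}{1-e^{il\theta}}\Big).
\]
Only the term $l=M$ is singular at $E_M$. Its residue is not zero, because $Y+2\sqrt ED$ has a nonzero component along the creation operator. The residue of $\Theta_{2M-4}$ at $E_M$ therefore vanishes for at most two values of $a_M$. We choose $a_4,a_8,\dots$ successively so as to avoid these values. Then, for every $M$, some $\alpha_j$ has a pole at $E_M$.

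\smallskip\noindent\emph{Step 3: curves with a large derivative.}
Given $E_0$, fix $M$ with $E_M<E_0$. Let $j_0\ge1$ be the first index for which $\alpha_{j_0}$ has a pole at $E_M$, and let $p\le j_0$ be its order. For a large integer $n$ put
\[
\delta_n=n^{-1/(4j_0+4)},\qquad s_M=\tfrac43E_M^{3/2},\qquad\mathbb D_n=\{s\in\mathbb C:|s-s_M-2\delta_n|<\delta_n\}.
\]
Fix $N>j_0+8$. For $s\in\mathbb D_n$ and $h=s/(2\pi n)$, consider the equation
\begin{equation}\label{eq.quant}
\frac43E^{3/2}=s+h\Big(\frac{\theta(E)-\pi}2+\sum_{1\le j<N}h^{j/2}\alpha_j(E)\Big).
\end{equation}
If only the terms with $j<j_0$ are kept, it has a solution $E^0_n(s)=(3s/4)^{2/3}+\sO(1/n)$, holomorphic and uniformly bounded on a fixed disc around $s_M$. For $s\in\mathbb D_n$ and $|E-E_n^0(s)|\le1/n$ we have $|E-E_M|\simeq\delta_n$. The terms of the sum with $j>j_0$ are then
\[
\sO\big((n^{-1/2}/\delta_n)^{j_0+1}\big)=o(n^{-j_0/2}),
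\]
while the term $j=j_0$ has size $n^{-j_0/2}\delta_n^{-p}=o(1)$. By Rouch\'e's theorem, \eqref{eq.quant} has a holomorphic solution on $\mathbb D_n$ with
\[
E_n(s)=E_n^0(s)+c\,n^{-1-j_0/2}(s-s_M)^{-p}\big(1+o(1)\big),\qquad c\ne0.
\]
For real $s$ we have $\Im E_n(s)=o(h)$, because $\theta$ is real on the real axis.

Let $\Sigma_n$ be the real interval of length $\delta_n$ with the same centre as $\mathbb D_n$. Put $m=(4j_0+4)(j_0+2)$, which does not depend on $N$. Then $n^{-1-j_0/2}\delta_n^{-p-m}\to\infty$. By Cauchy's estimates there is $c'\in\mathbb C$, $|c'|=1$, such that
\begin{equation}\label{eq.bigder}
\inf_{s\in\Sigma_n}\Re\big(c'\,\partial_s^mE_n(s)\big)\longrightarrow+\infty.
\end{equation}

\smallskip\noindent\emph{Step 4: these curves are close to the spectrum.}
Let $s\in\Sigma_n$ and $E=E_n(s)$. Truncate $g$, $\alpha$ and $\mathsf T_\pm$ to $j<N$. Then $g=\phi_0+o(1)$, and the bound on the orders of the poles gives
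\[
\mathsf T_-g-e^{i\alpha}\mathsf T_+g=\sO\big((h^{1/2}/\delta_n)^N\big)=\sO(h^{N/4}).
\]
Equation \eqref{eq.quant} implies $e^{2i\Phi}=-e^{i\alpha}$. By \eqref{eq.trace}, the boundary value $r(y)=u_g(f(y),y)$ is therefore $\sO(h^{N/4})$ on $\{f\le1\}$. Its $C^4$ norm is $\sO(h^{-4})$, so by interpolation its $C^2$ norm is $\sO(h^{N/8-2})$.

Let $\chi_0(x)$ be a smooth cutoff equal to $1$ for $x\le\frac12$ and to $0$ for $x\ge\frac34$. Then $v=\chi_0\,(u_g-r)$ lies in the domain of $\sL_h$, and $\|(\sL_h-E)v\|=\sO(h^{N/8})$. For $|x-\Re E|\le h^{2/3}$ and $|Y|\le1$ we have
\[
v=\Ai\big(h^{-2/3}(x-\Re E)\big)\phi_0(Y)+o(1),
\]
so $\|v\|\ge ch^{7/12}$. The spectral theorem gives, uniformly on $\Sigma_n$,
\begin{equation}\label{eq.qm}
\operatorname{dist}\big(E_n(s),\operatorname{sp}\sL_h\big)\le Cn^{1-N/8}.
\end{equation}

\smallskip\noindent\emph{Step 5: conclusion.}
Suppose that the quantity in \eqref{eq.norule} is $\sO(h^\infty)$. Since $E_n(s)\to E_M<E_0$, \eqref{eq.qm} shows that $\Sigma_n$ is covered by the sets
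\[
\big\{s\in\Sigma_n:\ |E_n(s)-\cF(\zeta_k,I_l,h)|\le Cn^{1-N/8}\big\},\qquad k,l\le Cn,
\]
where $h=s/(2\pi n)$. Here we used $z_k\simeq k^{2/3}$. For these $k$ and $l$, the functions $s\mapsto\cF(\zeta_k,I_l,h)$ have uniformly bounded $m$-th derivatives near $s_M$. By \eqref{eq.bigder}, the function $\varphi(s)=\Re\big(c'(E_n(s)-\cF(\zeta_k,I_l,h))\big)$ satisfies $\varphi^{(m)}\ge1$ on $\Sigma_n$ for large $n$.

If $\varphi^{(m)}\ge1$ on an interval, then the set $\{|\varphi|\le\varsigma\}$ has measure at most $C_m\varsigma^{1/m}$ (see \cite{CCW}). Hence
\[
\delta_n\le Cn^2\,n^{(1-N/8)/m}\qquad\text{for all large }n.
\]
Neither $m$ nor $\delta_n$ depends on $N$, so this is false if $N$ was chosen large enough. \qed

\end{document}
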